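\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Fact}[thm]{Fact}

\newenvironment{enumerate-(i)}{\begin{enumerate}[label={\upshape (\roman*)}, leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DDD}{\mathfrak{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
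\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\bl}{\square}
\newcommand{\wX}{\widetilde{X}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Finitely generated hyperbolic manifolds]{Borel classification of hyperbolic manifolds with finitely generated fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E15, 22E40, 57K32. Secondary: 20F55, 20F67, 37A20}

\begin{document}

\begin{abstract}
We construct a discrete free-by-free group of isometries of a real hyperbolic space whose monodromy has arithmetic quotients of unbounded rank. Using this, we show that in all sufficiently large dimensions the isometry relation on complete hyperbolic manifolds with finitely generated fundamental group is neither essentially hyperfinite nor essentially treeable, even for free fundamental groups and a fixed tame topological type. We prove that its Borel complexity increases infinitely often with the number of generators, and infinitely often with the dimension. In every dimension the relation is essentially free, and so it is strictly simpler than isometry of arbitrary hyperbolic manifolds. We also show that geometrically finite manifolds are concretely classifiable in every dimension. This answers two questions of Bergfalk and Smythe.
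\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hyperbolic manifolds with finitely generated fundamental group form one of the few classes of non-compact manifolds for which a classification by geometric invariants has been carried out. In dimension $2$ the invariants come from Teichm\"uller theory. In dimension $3$ they are supplied by the tameness theorem \cite{Ag04,CG06} and the ending lamination theorem \cite{Mi10,BCM12}. Nothing comparable is known from dimension $4$ on, where Kapovich sees ``no hope for a comprehensive structure theory'' \cite[p.~485]{Ka08}. One would like to know whether the problem really becomes harder there, and if so, by how much.

Such comparisons are made with \emph{Borel reducibility}. For equivalence relations $E$ and $F$ on standard Borel spaces, $E\le_B F$ means that some Borel map $f$ satisfies $x\,E\,y\iff f(x)\,F\,f(y)$, and $E<_BF$ means that in addition $F\not\le_BE$. The relations in this paper all lie below the universal countable Borel equivalence relation $E_\infty$. In this range the standard benchmarks, from the simplest upwards, are the \emph{smooth} (or concretely classifiable), the \emph{essentially hyperfinite}, the \emph{essentially treeable} and the \emph{essentially free} relations. They are recalled in Section~\ref{ssec:DST}.

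The exact complexities computed so far for large classes of non-compact manifolds tend not to depend on the dimension. Iannella and Weinstein \cite{IW26} proved that homeomorphism of $3$-manifolds is Borel bireducible with graph isomorphism, as is homeomorphism of surfaces \cite{BS25,IW26}. They point to two directions beyond their theorem: invariants with a geometric meaning, and dimensions above $3$. On the geometric side, Bergfalk and Smythe \cite{BS25}, extending work of Hjorth and Kechris \cite{HK00}, proved that isometry of complete hyperbolic $n$-manifolds is bireducible with $E_\infty$ for every $n\ge2$. For finitely generated fundamental groups they showed that isometry is smooth in dimension $2$ (see also \cite{Pe26}) and not smooth in dimension $3$, where they found it to be essentially hyperfinite on a wide class of manifolds and smooth on the geometrically finite ones. To make Kapovich's assessment precise, they asked whether for some $n>3$ the finitely generated case fails to be hyperfinite, and whether for some $n>3$ the geometrically finite case fails to be smooth \cite[Section~1]{BS25}.

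We answer both questions. Throughout, hyperbolic manifolds are complete, connected and of dimension $n\ge2$. Denote by $\cong_n$ the isometry relation on hyperbolic $n$-manifolds, by $\cong_n^{\fg}$ its restriction to those with finitely generated fundamental group, and by $\cong_{n,k}$ its restriction to those whose fundamental group can be generated by $k\ge1$ elements.

\begin{thm}\label{thm:A}
There are $n_0$ and $k_0$ such that, for every $n\ge n_0$, isometry of hyperbolic $n$-manifolds with free fundamental group of rank $k_0$ is not essentially treeable. In particular, $\cong_n^{\fg}$ is not essentially hyperfinite. This is witnessed by manifolds which are diffeomorphic to one another and homeomorphic to the interior of a compact manifold.
\end{thm}

So the difficulty persists when the fundamental group is free and the topology is tame and fixed. Moreover, it keeps growing in both parameters.

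\begin{thm}\label{thm:B}
Let $n_0$ and $k_0$ be as in Theorem~\ref{thm:A}.
\begin{enumerate-(a)}
\item For every $n\ge n_0$ and every $k$ there is $k'>k$ with ${\cong_{n,k}}<_B{\cong_{n,k'}}$.
\item For every $k\ge k_0$ and every $n$ there is $n'>n$ with ${\cong_{n,k}}<_B{\cong_{n',k}}$.
\end{enumerate-(a)}
\end{thm}

This resembles the theorem of Hjorth and Thomas \cite{Hj99,Th03} that torsion-free abelian groups become harder to classify as their rank grows. The growth never reaches the complexity of the unrestricted problem.

\begin{thm}\label{thm:C}
For every $n$, the relation $\cong_n^{\fg}$ is essentially free. Consequently ${\cong_n^{\fg}}<_B{\cong_n}$.
\end{thm}

The second question of Bergfalk and Smythe has a negative answer.

\begin{thm}\label{thm:D}
For every $n$, isometry of geometrically finite hyperbolic $n$-manifolds is smooth.
\end{thm}

The lower bounds come from a single discrete group $\Lambda_0$ of isometries of some $\HH^m$, which has a finitely generated free normal subgroup $\Gamma_0$ with non-abelian free quotient. A subgroup $\Gamma$ of finite index in $\Gamma_0$ acts on $\HH^{m+2}$ in many ways, since we may let it rotate the normal plane of $\HH^m$ through any character. Two characters give isometric manifolds whenever an element of $\Lambda_0$ carries one to the other. We design $\Lambda_0$ so that, for arbitrarily large $d$ and suitable $\Gamma$, these identifications include the action of a finite index subgroup of $\SL_d(\Z)$ on a $d$-dimensional torus of characters.

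The upper bound comes from traces. The traces of a finitely generated matrix group generate a finitely generated ring, and once this ring is fixed, changes of marking act freely on its embeddings into $\R$. The groups acting are groups of automorphisms of algebraic varieties whose dimension is bounded in terms of $n$ and $k$. The cocycle superrigidity theorem of Popa and Vaes \cite{PV11} and a theorem of Cantat and Xie \cite{CX18} then separate the two bounds.

Several ingredients have precedents. The use of superrigidity to refute Borel reductions goes back to Adams and Kechris \cite{AK00}. Our presentation of the free-by-free group is modelled on Wise's negatively curved version of the Rips construction \cite{Wi98}. Passing from a polygonal complex to a Coxeter group by subgroup separability is an idea of Haglund \cite{Ha06}, and polygons of finite groups were realized in real hyperbolic spaces by Kapovich \cite{Ka05}. Geometrically infinite free subgroups of convex cocompact real hyperbolic groups were recently constructed, for other purposes, in \cite{CT26}. The linear quotients in Section~\ref{ssec:Linear} are a simple case of those of Grunewald and Lubotzky \cite{GL09}.

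Our argument gives no explicit value of $n_0$, and it does not decide whether $\cong_n^{\fg}$ is essentially hyperfinite for $4\le n<n_0$.

The paper is organized in two main parts. Section~\ref{sec:Constructions} contains the group theory and geometry, and uses no descriptive set theory. There we show that fundamental groups of decagonal complexes are virtually discrete groups of hyperbolic isometries (Section~\ref{ssec:Decagons}), build the free-by-free group (Section~\ref{ssec:FbyF}), find its linear quotients (Section~\ref{ssec:Linear}) and define the families of manifolds (Section~\ref{ssec:Twist}). Section~\ref{sec:Borel} turns to Borel reducibility. After the preliminaries (Section~\ref{ssec:DST}) we prove Theorem~\ref{thm:D} (Section~\ref{ssec:GF}), Theorem~\ref{thm:C} (Section~\ref{ssec:Free}) and Theorems~\ref{thm:A} and~\ref{thm:B} (Section~\ref{ssec:Lower}). Section~\ref{sec:Final} combines the results and lists open problems.

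\section{Constructions without Borel reducibility}\label{sec:Constructions}

The aim of this section is to produce families $(\Delta_\xi)_{\xi\in\R^d}$ of finitely generated discrete groups in which conjugacy is countable-to-one and includes the linear action of a finite index subgroup of $\SL_d(\Z)$ (Theorem~\ref{thm:Families}).

\subsection{Notation}

We write $\R^{n,1}$ for $\R^{n+1}$ with a form of signature $(n,1)$, given by a diagonal matrix $J$ with entries $\pm1$. We view $\HH^n$ as one sheet of the hyperboloid in $\R^{n,1}$, and $G_n$ denotes its isometry group. Thus $G_n$ is a group of matrices and $O(n,1)=G_n\times\{\pm1\}$. The free group on a set $Z$ is $F(Z)$. The \textbf{girth} of a graph is the length of its shortest cycle, where loops and double edges count as cycles of length $1$ and $2$.

A discrete subgroup of $G_n$ is \textbf{elementary} if it is virtually abelian. We use the following standard facts (see \cite{Ra06,Bo93}). A non-elementary discrete group contains a loxodromic element, fixes no point of $\HH^n\cup\partial\HH^n$, and preserves no geodesic. A non-trivial torsion-free discrete group without loxodromic elements fixes a unique point at infinity. It acts on each horosphere at that point as a discrete group of Euclidean isometries, and it acts cocompactly on some invariant affine subspace of the horosphere.

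\subsection{Decagonal complexes and Coxeter groups}\label{ssec:Decagons}

\begin{Def}
A \textbf{decagonal complex} is a finite connected $2$-complex $X$ such that every $2$-cell is attached along an edge path of length $10$, every edge lies on a $2$-cell, and the link of every vertex has girth at least $4$.
\end{Def}

Fix such an $X$ and let $\Lambda=\pi_1(X)$. Give each $2$-cell the metric of the regular right-angled hyperbolic decagon. Cycles in links then have length at least $2\pi$, so the universal cover $\wX$ is CAT$(-1)$ \cite[II.5.6 and II.4.1]{BH99}. Hence $\Lambda$ is torsion-free and word-hyperbolic, edges of $\wX$ are geodesic segments, and decagons embed in $\wX$. Joining the center of each decagon to the midpoints of its sides divides $X$ into squares. The links of the new vertices are $10$-cycles or complete bipartite graphs, so this square complex is non-positively curved. Therefore the following applies to~$\Lambda$.

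\begin{Fact}[{\cite[Theorem 1.1 and Corollary 1.3]{Ag13}}]\label{fact:Agol}
If a word-hyperbolic group acts properly and cocompactly on a CAT$(0)$ cube complex, then each of its quasiconvex subgroups is an intersection of subgroups of finite index.
\end{Fact}

\begin{Def}
The boundary of a decagon of $\wX$ splits into two \textbf{alternating sets}, each consisting of five pairwise disjoint edges. A \textbf{class} is an equivalence class for the equivalence relation on edges of $\wX$ generated by lying in a common alternating set. For a class $C$, let $N(C)$ be the union of the decagons which contain an edge of~$C$.
\end{Def}

\begin{Lemma}\label{lemma:Class}
Let $C$ be a class.
\begin{enumerate-(i)}
\item $N(C)$ is convex.
\item Distinct edges of $C$ have no common vertex.
\item If $e_1e_2e_3$ is an edge path with $e_1,e_3\in C$ and $e_2\ne e_1$, then it is a subpath of the boundary of a decagon.
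\end{enumerate-(i)}
\end{Lemma}
\begin{proof}
Take a copy of $P$ for each pair $(P,A)$, where $P$ is a decagon and $A\subset C$ is an alternating set of $P$, and mark the edges of $A$ in that copy. Glue together marked edges which come from the same edge of $\wX$. The result is a connected, complete complex $N$ with a natural map onto $N(C)$, and the marked edges of $N$ correspond bijectively to the edges of $C$.

Each vertex of $N$ lies on exactly one marked edge $e$. Its link is a star with center $e$ and one arm of length $\pi/2$ for each decagon containing $e$. This star has diameter at most $\pi$, and cycles in the links of $\wX$ have length at least $2\pi$, so it embeds isometrically in the corresponding link of $\wX$. Near an interior point of a marked edge the map $N\to\wX$ is a local homeomorphism, and near an interior point of an unmarked edge it is the inclusion of one page in a book. Thus the map is locally an isometric embedding. Since $\wX$ is CAT$(0)$, it is an isometric embedding \cite[II.4.14]{BH99}. This gives (i) and (ii).

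For (iii), the endpoints of $e_2$ lie in $N(C)$, so $e_2\subset N(C)$ by (i). Hence $e_2$ lies on a decagon $P$ which has an alternating set in $C$. By (ii), $e_2\notin C$, so the two neighbors of $e_2$ on $\partial P$ are in $C$. By (ii) again, they are $e_1$ and $e_3$.
\end{proof}

\begin{Lemma}\label{lemma:Labels}
There are a normal subgroup $\Lambda_0$ of finite index in $\Lambda$ and a $\Lambda_0$-invariant labelling of the edges of $\wX$ by a finite set $S$ such that:
\begin{enumerate}[label={\upshape (L\arabic*)}, leftmargin=3pc]
\item\label{L1} distinct edges with a common vertex have different labels;
\item\label{L2} the boundary of each decagon reads $(st)^5$ for some $s\ne t$ in $S$;
\item\label{L3} every edge path which reads $sts$, with $s\ne t$, is a subpath of the boundary of a decagon.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call two classes \textbf{close} if some edge path of length at most $3$ contains an edge of each. Let $C$ be a class with stabilizer $\Lambda_C$. An element of $\Lambda$ which maps some edge of $C$ into $C$ belongs to $\Lambda_C$, so $\Lambda_C$ acts cocompactly on the convex set $N(C)$. Therefore $\Lambda_C$ is quasiconvex, and there are only finitely many $\Lambda_C$-orbits of classes close to $C$. It follows that
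\[
\{g\in\Lambda: gC\ne C\text{ and }gC\text{ is close to }C\}
\]
is a finite union of double cosets $\Lambda_Cg_i\Lambda_C$ with $g_i\notin\Lambda_C$. By Fact~\ref{fact:Agol}, some subgroup of finite index contains $\Lambda_C$ and omits all the $g_i$, and so it omits these double cosets. Choose such a subgroup for one class in each of the finitely many $\Lambda$-orbits of classes, and let $\Lambda_0$ be the intersection of their normal cores. Then two close classes in the same $\Lambda_0$-orbit are equal.

Label each edge by the $\Lambda_0$-orbit of its class. Conditions \ref{L1} and \ref{L3} follow from Lemma~\ref{lemma:Class}(ii) and (iii), and \ref{L2} follows from the definition of a class and \ref{L1}.
\end{proof}

\begin{Prop}\label{prop:Kleinian}
The group $\Lambda_0$ is isomorphic to a discrete subgroup of $G_m$ for some~$m$.
\end{Prop}
\begin{proof}
Adding unused labels if necessary, assume $|S|\ge3$. Let $W$ be the Coxeter group with generators $S$ and relations $s^2=1$ and $(st)^5=1$ for all $s\ne t$. Fix a vertex $o$ of $\wX$. For $g\in\Lambda_0$, let $\lambda(g)\in W$ be the word read along an edge path from $o$ to $go$. By \ref{L2} and simple connectivity, this does not depend on the path. Since the labelling is invariant, $\lambda$ is a homomorphism.

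Suppose $\lambda(g)=1$. By Tits' solution of the word problem \cite[Theorem 3.4.2]{Da08}, the word read along a path from $o$ to $go$ can be turned into the empty word by deleting subwords $ss$ and replacing subwords $ststs$ by $tstst$. We check that each move is realized by a change of path with the same endpoints. By \ref{L1}, a subpath reading $ss$ is a backtrack. If a subpath reads $ststs$, then by \ref{L3} each three consecutive edges of it lie along a decagon. Two consecutive edges lie along at most one decagon, because links have no double edges. So the subpath is half of the boundary of a single decagon, and the other half reads $tstst$. We conclude that $go=o$, so $g=1$, and $\lambda$ is injective.

The geometric representation of $W$ on $\R^S$ is faithful and has discrete image \cite[5.4 and 6.2]{Hu90}. It preserves the form whose Gram matrix has $1$ on the diagonal and $-c$ elsewhere, where $c=\cos(\pi/5)$. This matrix has the eigenvalue $1+c$ with multiplicity $|S|-1$, and the eigenvalue $1-c(|S|-1)<0$. So the form has signature $(m,1)$ with $m=|S|-1$. The generators act as reflections in vectors of positive norm, which preserve each sheet of the hyperboloid. Hence $W$ is a discrete subgroup of~$G_m$.
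\end{proof}

\subsection{A free-by-free group}\label{ssec:FbyF}

Let $Z=\{z_1,\dots,z_5\}$, and let $Y$ be the set of the $12$ pairs $(i,j)$ with $1\le i\le3$, $1\le j\le5$ and $i\ne j$. For $y=(i,j)$, let $\varphi_y$ be the automorphism of $F(Z)$ which sends $z_i$ to $z_iz_j$ and fixes the other generators.

\begin{Def}\label{def:Presentation}
Put $t=10^7$. Consider the generators $z\in Z$, the generators $a_r,b_r,c_r$ for $1\le r\le t$, and the generators $x_{y,r}$ for $y\in Y$ and $0\le r\le t$. For each $y=(i,j)\in Y$, writing $x_r$ for $x_{y,r}$, consider the relations
\begin{align*}
\text{(R1)}&& x_r&=x_{r-1}\,\bl\, b_r\,\bl^6 &&(1\le r\le t),\\
\text{(R2)}&& \bl\, b_r\,\bl^6\,x_r&=x_{r-1} &&(1\le r\le t),\\
\text{(R3)}&& a_r\,x_r&=x_{r-1}\,\bl\, c_r\,\bl^5 &&(1\le r\le t),\\
\text{(R4)}&& \bl\, c_r\,\bl^5\,x_r&=x_{r-1}\,a_r &&(1\le r\le t),\\
\text{(R5)}&& \bl\, z\,\bl\,x_1&=x_0\,\bl\, z\,\bl^3 &&(z\in Z\setminus\{z_i\}),\\
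\text{(R6)}&& \bl\, z_i\,\bl\,x_1&=x_0\,\bl\, z_i\,\bl\, z_j\,\bl.
\end{align*}
Here $\bl$ is a \textbf{blank} and $\bl^p$ stands for $p$ consecutive blanks. A \textbf{filling} replaces each blank in each relation, independently of the others, by one of the letters $a_1,\dots,a_t$.
\end{Def}

\begin{Lemma}\label{lemma:Filling}
For some filling, the presentation complex is a decagonal complex.
\end{Lemma}
\begin{proof}
Each relator has length $10$ and each generator occurs in a relator, so only the girth is at issue. The link of the unique vertex has two vertices for each generator $g$, its initial end $g^-$ and its terminal end $g^+$, and it has one edge for each corner of a relator. We fill the blanks one at a time, and consider the graph formed by the corners both of whose letters are already determined.

At the start, the edges are
\[
x_{r-1}^-x_r^-,\quad x_{r-1}^+x_r^+,\quad a_r^-x_{r-1}^-,\quad a_r^+x_r^-,\quad a_r^-x_{r-1}^+,\quad a_r^+x_r^+
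\]
for each $y$ and $r$. There are no loops or double edges. The ends of the letters $x$ span disjoint paths, and no two ends of letters $a$ are adjacent. So a triangle would contain an end of a letter $a$ adjacent to ends of both $x_{r-1}$ and $x_r$, which does not happen. Thus the girth is at least $4$.

We maintain three conditions: the girth is at least $4$; the ends $a_s^-$ and $a_s^+$ are not adjacent, for any $s$; and no letter fills more than $800$ blanks. There are at most $12(26t+30)\le400t$ blanks, so at any time at least $t/2$ of the letters $a_s$ have been used fewer than $800$ times. Each generator occurs at most $36$ times outside the blanks, so all degrees are at most $836$.

Filling a blank by $a_s$ adds at most two edges. They join $a_s^-$ and $a_s^+$ to vertices $p$ and $q$, respectively, which are determined by the neighbors of the blank. Fewer than $2\cdot10^6<t/2$ vertices are within distance $2$ of $p$ or $q$. So we can choose $a_s$, used fewer than $800$ times, with both ends at distance at least $3$ from $p$ and from $q$. A cycle through exactly one new edge has length at least $4$. A cycle through both contains an old path from $a_s^-$ to $a_s^+$ or to $q$, so it also has length at least $4$. Finally, no new edge joins the two ends of one letter. The three conditions are preserved.
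\end{proof}

Fix such a filling, and let $X$ be the presentation complex and $\Lambda=\pi_1(X)$. Let $F$ be the free group on $Z\cup\{a_r,b_r,c_r:1\le r\le t\}$, which has rank $3t+5$.

\begin{Lemma}\label{lemma:FbyF}
The group $F$ embeds in $\Lambda$ as a normal subgroup, and $\Lambda/F\cong F(Y)$. There are homomorphisms $q\colon F\to F(Z)$ and $\Phi\colon\Lambda\to\Aut(F(Z))$ such that $q$ is onto, $\Phi(\Lambda)$ contains every $\varphi_y$, and
\[
q(g\gamma g^{-1})=\Phi(g)(q(\gamma))\qquad\text{for all }g\in\Lambda,\ \gamma\in F.
\]
\end{Lemma}
\begin{proof}
Each relation has the form $u\,x_r=x_{r-1}\,v$ with $u,v\in F$. For $y\in Y$, let $K_y$ be the graph with vertices $0,\dots,t$ and one edge from $r-1$ to $r$ for each such relation. It has $4t+5$ edges, so $\pi_1(K_y)$ is free of rank $3t+5$. Let $K$ be the rose on the generators of $F$. Then $X$ is obtained from $K$ by attaching the cylinders $K_y\times[0,1]$, where the two attaching maps $K_y\to K$ send each edge to its word $u$ and to its word $v$, respectively.

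The first map collapses the spanning tree formed by the edges of type (R1). The words $u$ of the other edges are the letters $a_r$, together with one word for each $b_r$, $c_r$ and $z$, consisting of a single occurrence of that letter and some letters $a_s$. These words generate $F$. The second map collapses the spanning tree formed by the edges of type (R2). The words $v$ of the other edges generate $F$ for the same reason, where we recover $z_j$ from (R5) before recovering $z_i$ from (R6). A surjection between free groups of the same finite rank is an isomorphism. So both maps induce isomorphisms on fundamental groups, and van Kampen's theorem gives $\Lambda=F\rtimes F(Y)$.

Form $F(Z)\rtimes F(Y)$ with $y^{-1}zy=\varphi_y(z)$. Send $a_r$, $b_r$ and $c_r$ to $1$, each $z$ to itself, and $x_{y,r}$ to $y$. This respects (R1)--(R6), so it defines a surjection $\Lambda\to F(Z)\rtimes F(Y)$. Let $q$ be its restriction to $F$, and let $\Phi(g)$ be conjugation of $F(Z)$ by the image of $g$.
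\end{proof}

\subsection{Linear quotients}\label{ssec:Linear}

Apply Lemma~\ref{lemma:Labels} and Proposition~\ref{prop:Kleinian} to the complex $X$ above. From now on we regard $\Lambda_0$ as a torsion-free discrete subgroup of $G_m$, and we put $\Gamma_0=F\cap\Lambda_0$. This is a free group of finite rank, and it is normal in $\Lambda_0$. The number $m$ and the groups $\Lambda_0$ and $\Gamma_0$ are fixed for the rest of the paper.

\begin{Prop}\label{prop:Linear}
Let $h\ge2$ and $d=3h$. There are a normal subgroup $\Gamma$ of finite index in $\Gamma_0$, a subgroup $P\le\Lambda_0$ normalizing $\Gamma$, and homomorphisms $\psi\colon\Gamma\to\Z^d$ and $\sigma\colon P\to\SL_d(\Z)$, both with image of finite index, such that
\[
\psi(p\gamma p^{-1})=\sigma(p)\psi(\gamma)\qquad\text{for all }p\in P,\ \gamma\in\Gamma.
\]
\end{Prop}
\begin{proof}
Let $\Sigma$ be the symmetric group on $h+1$ letters. It acts on the right on the lattice $V\cong\Z^h$ of vectors in $\Z^{h+1}$ with coordinate sum zero. This representation is absolutely irreducible, so by Burnside's theorem the $\Z$-span of $\Sigma$ in $\operatorname{End}(V)$ contains $c\operatorname{End}(V)$ for some integer $c\ge1$.

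Let $e_1,e_2,e_3$ be the basis of the free left module $\Z[\Sigma]^3$. Define $\eta\colon F(Z)\to\Z[\Sigma]^3\rtimes\Sigma$ by sending $z_i$ to $e_i$ for $i\le3$, and $z_4,z_5$ to two generators of $\Sigma$. The subgroup $R=\eta^{-1}(\Z[\Sigma]^3)$ is normal of finite index, and $\eta(R)=\Z[\Sigma]^3$. Fix a non-zero $v\in V$ and define $\psi_0\colon R\to V^3\cong\Z^d$ by
\[
\psi_0(g)=(vr_1,vr_2,vr_3),\qquad\text{where }\eta(g)=r_1e_1+r_2e_2+r_3e_3.
\]
The image of $\psi_0$ contains $cv'$ in each coordinate for all $v'\in v\operatorname{End}(V)$, so it has finite index.

For distinct $i,j\le3$ and $w\in F(\{z_4,z_5\})$, let $\alpha_{ijw}$ be the automorphism of $F(Z)$ which sends $z_i$ to $z_iwz_jw^{-1}$ and fixes the other generators. Let $H$ be the group generated by all $\alpha_{ijw}$. Each $\alpha_{ijw}$ is a product of the $\varphi_{(i,l)}^{\pm1}$, so $H\le\Phi(\Lambda)$. Through $\eta$, the automorphism $\alpha_{ijw}$ corresponds to the identity on $\Sigma$ and to the module automorphism with $e_i\mapsto e_i+\eta(w)e_j$ which fixes the other basis vectors. Hence it preserves $R$, and through $\psi_0$ it corresponds to the map of $V^3$ which replaces the coordinate $v_j$ by $v_j+v_i\eta(w)$. Since the image of $\psi_0$ has finite index, we obtain a homomorphism $\sigma_0\colon H\to\SL_d(\Z)$ with $\psi_0\circ\alpha=\sigma_0(\alpha)\circ\psi_0$ for all $\alpha\in H$.

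Write $e_{ll'}(b)$ for the elementary matrix with entry $b$ in position $(l,l')$. By the choice of $c$, the group $\sigma_0(H)$ contains $e_{ll'}(c)$ whenever $l$ and $l'$ belong to different factors of $V^3$. Taking powers and commutators, it contains $e_{ll'}(c^2)$ for all $l\ne l'$. These matrices generate a subgroup of finite index in $\SL_d(\Z)$ \cite{Ti76}.

Put $\Gamma=\Gamma_0\cap q^{-1}(R)$, $P=\Lambda_0\cap\Phi^{-1}(H)$, $\psi=\psi_0\circ q$ and $\sigma=\sigma_0\circ\Phi$. Since $\Lambda_0$ has finite index in $\Lambda$, the group $q(\Gamma)$ has finite index in $R$ and $\Phi(P)$ has finite index in $H$. The remaining claims follow from Lemma~\ref{lemma:FbyF}.
\end{proof}

\subsection{Twisting by characters}\label{ssec:Twist}

\begin{Def}\label{def:Family}
Let $h\ge2$, and let $d,\Gamma,P,\psi,\sigma$ be as in Proposition~\ref{prop:Linear}. Let $\Delta$ be either $\Gamma$ or $\Gamma_0$, let $r=[\Delta:\Gamma]$, and let $n\ge\max\{m+2r,6\}$. For $\xi\in\R^d$ define a character of $\Gamma$ by
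\[
\chi_\xi(\gamma)=\exp\big(2\pi i\langle\xi,\psi(\gamma)\rangle\big).
\]
Let $\tau_\xi\colon\Delta\to U(r)$ be the induced representation, written in the basis given by a fixed set of coset representatives. Using the orthogonal decomposition $\R^{n,1}=\R^{m,1}\oplus\C^r\oplus\R^{n-m-2r}$, put
\[
\rho_\xi(\gamma)=\gamma\oplus\tau_\xi(\gamma)\oplus I\in G_n,\qquad\Delta_\xi=\rho_\xi(\Delta).
\]
We call $(\Delta_\xi)_{\xi\in\R^d}$ a \textbf{twisted family} in dimension $n$.
\end{Def}

Because of its first block, $\rho_\xi$ is injective and has discrete image. For each $\gamma$, the matrix $\rho_\xi(\gamma)$ depends continuously on $\xi$.

\begin{thm}[Properties of twisted families]\label{thm:Families}
Let $(\Delta_\xi)_{\xi\in\R^d}$ be a twisted family in dimension $n$.
\begin{enumerate-(i)}
\item There is a subgroup $T$ of finite index in $\SL_d(\Z)$ such that $\Delta_{s\xi}$ and $\Delta_\xi$ are conjugate in $G_n$ for all $s\in T$ and $\xi\in\R^d$.
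\item For each $\xi$ there are only countably many $\xi'$ such that $\Delta_{\xi'}$ is conjugate to~$\Delta_\xi$.
\item Each $\HH^n/\Delta_\xi$ is diffeomorphic to $(\HH^m/\Delta)\times\R^{n-m}$, and is homeomorphic to the interior of a compact manifold.
\end{enumerate-(i)}
\end{thm}
\begin{proof}
(i) Let $T$ consist of the inverse transposes of the matrices in $\sigma(P)$, and let $s\in T$ come from $p\in P$. Then $\chi_{s\xi}(p\gamma p^{-1})=\chi_\xi(\gamma)$ for $\gamma\in\Gamma$. Conjugation by $p$ is an automorphism of $\Delta$ which preserves $\Gamma$, so the representation $\gamma\mapsto\tau_{s\xi}(p\gamma p^{-1})$ is induced from $\chi_\xi$. Hence it equals $u\tau_\xi u^{-1}$ for some $u\in U(r)$. The element $p\oplus u\oplus I$ of $G_n$ conjugates $\rho_\xi(\gamma)$ to $\rho_{s\xi}(p\gamma p^{-1})$ for every $\gamma\in\Delta$.

(ii) If $\Delta_{\xi'}$ is conjugate to $\Delta_\xi$, then $\tr\rho_{\xi'}=\tr\rho_\xi\circ\alpha$ for some $\alpha$ in the countable group $\Aut(\Delta)$. Given $\xi$ and $\alpha$, this determines the trace of $\tau_{\xi'}$ as a real representation. On the normal subgroup $\Gamma$, that trace is a sum of $2r$ homomorphisms $\Gamma\to\C^\times$, one of which is $\chi_{\xi'}$. Distinct such homomorphisms are linearly independent, so there are at most $2r$ possibilities for $\chi_{\xi'}$. Since $\psi(\Gamma)$ has finite index in $\Z^d$, each of them arises from only countably many~$\xi'$.

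(iii) The normal exponential map of $\HH^m$ in $\HH^n$ identifies $\HH^n/\Delta_\xi$ with the flat vector bundle over $\HH^m/\Delta$ with holonomy $\tau_\xi\oplus I$. This bundle is orientable and its base is homotopy equivalent to a finite graph, so it is trivial. By \cite{Gu07}, if $M$ is an open manifold of dimension at least $5$ with the homotopy type of a finite complex, then $M\times\R$ is homeomorphic to the interior of a compact manifold. Apply this to $M=(\HH^m/\Delta)\times\R^{n-m-1}$.
\end{proof}

\section{Borel complexity of the classifications}\label{sec:Borel}

\subsection{Basic definitions of descriptive set theory}\label{ssec:DST}

A Borel equivalence relation is \textbf{countable} if its classes are countable. Such a relation is \textbf{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. It is \textbf{treeable} if its classes are the components of an acyclic Borel graph, and \textbf{free} if it is the orbit relation of a free Borel action of a countable group. Adding the word \textbf{essentially} means being Borel reducible to a relation of that kind. A relation is \textbf{smooth} if it is Borel reducible to equality on $\R$. Hyperfinite relations are treeable \cite{JKL02}.

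\begin{Def}
A \textbf{free sum} with groups $(L_j)$ is the disjoint union of countably many orbit relations of free Borel actions of countable groups $L_j$ on standard Borel spaces~$X_j$.
\end{Def}

A free sum is essentially free. Indeed, $\bigoplus_jL_j$ acts freely on the disjoint union of the spaces $X_j\times\bigoplus_{i\ne j}L_i$, and $x\mapsto(x,1)$ is a reduction. We use the following results.

\begin{Fact}[{\cite[Section 3]{JKL02}}]\label{fact:Treeable}
Every treeable countable Borel equivalence relation is Borel reducible to the orbit relation of a free Borel action of the free group of rank~$2$.
\end{Fact}

\begin{Fact}[{\cite{Th09}}]\label{fact:Thomas}
$E_\infty$ is not essentially free.
\end{Fact}

\begin{Fact}[{\cite{PV11}}]\label{fact:PV}
Let $d\ge5$ and let $T$ be a lattice in $\SL_d(\R)$. The linear action of $T$ on $\R^d$ is ergodic for Lebesgue measure. Every measurable cocycle of this action with values in a countable group $L$ is cohomologous to a homomorphism $T\to L$.
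\end{Fact}

\begin{Fact}[{\cite[Theorem A]{CX18}}]\label{fact:CX}
Let $d\ge3$. If a subgroup of finite index in $\SL_d(\Z)$ embeds in the automorphism group of an irreducible complex quasi-projective variety $V$, then $\dim V\ge d-1$.
\end{Fact}

\begin{Def}[Spaces of hyperbolic manifolds]
Let $\DDD_n$ be the standard Borel space of torsion-free discrete subgroups of $G_n$, with the Effros Borel structure. Let $\DDD_{n,k}$ consist of the groups which can be generated by $k$ elements, and let $\DDD_n^{\fg}=\bigcup_k\DDD_{n,k}$.
\end{Def}

Bergfalk and Smythe \cite{BS25} showed that the passage between $\Gamma$ and $\HH^n/\Gamma$ is Borel in both directions, and turns conjugacy into isometry. We therefore take $\cong_n$, $\cong_n^{\fg}$ and $\cong_{n,k}$ to be the conjugacy relations on these three spaces. By \cite[Theorem D]{BS25}, the relation $\cong_n$ is Borel bireducible with $E_\infty$.

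The elements of $\Gamma\in\DDD_n$ can be enumerated by Borel functions of $\Gamma$ \cite[Theorem 12.13]{Ke95}. Hence $\DDD_{n,k}$ is a Borel set, and so are its subsets of elementary groups and of free groups of rank $k$. Also, a generating $k$-tuple of $\Gamma\in\DDD_{n,k}$ can be chosen in a Borel way. For a twisted family, the map $\xi\mapsto\Delta_\xi$ is Borel, because each $\rho_\xi(\gamma)$ is continuous in~$\xi$.

\subsection{Borel classification of geometrically finite manifolds}\label{ssec:GF}

A group $\Gamma\in\DDD_n^{\fg}$ is \textbf{geometrically finite} if, for every $\varepsilon>0$, the $\varepsilon$-thick part of the convex core of $\HH^n/\Gamma$ is compact. See \cite{Bo93} for the equivalence with the other usual definitions. All elementary groups are geometrically finite.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Simultaneous conjugation on $G_n^k$ is the restriction of a real algebraic action of $O(n,1)$. So its orbits are locally closed and its orbit relation is smooth \cite[Sections 2.1 and 3.1]{Zi84}. Fix Borel complete invariants $f_k\colon G_n^k\to\R$.

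To each tuple $\bar g=(g_1,\dots,g_k)$ which generates a group $\Gamma\in\DDD_n$ we attach a real number $D(\bar g)$. If $\Gamma$ is trivial, put $D(\bar g)=0$. If $\Gamma$ contains a loxodromic element, put
\[
D(\bar g)=\inf_x\Big(\max_i d(x,g_ix)+\max_{\gamma\in\Gamma\setminus\{1\}}\frac1{d(x,\gamma x)}\Big),
\]
where $x$ ranges over the axes of the loxodromic elements of $\Gamma$. In the remaining case $\Gamma$ acts on a horosphere by Euclidean isometries. With $y$ ranging over that horosphere, put
\[
D(\bar g)=\frac1\ell\,\inf_y\max_i|g_iy-y|,\qquad\text{where }\ \ell=\inf_{\gamma\in\Gamma\setminus\{1\}}\inf_y|\gamma y-y|.
\]
Let $A$ be an invariant affine subspace on which $\Gamma$ acts cocompactly. Orthogonal projection to $A$ is equivariant and does not increase distances, so both infima over $y$ may be taken over $A$. In particular $\ell>0$. The ratio does not depend on the horosphere. In all cases $D$ is invariant under conjugation. It is Borel, since the infima may be taken over countable dense sets chosen in a Borel way.

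For $k,R\in\N$ let
\[
I_{k,R}(\Gamma)=\{f_k(\bar g):\bar g\text{ is a $k$-tuple generating }\Gamma\text{ and }D(\bar g)\le R\}.
\]
We claim that this set is finite when $\Gamma$ is geometrically finite. Suppose $\Gamma$ contains a loxodromic element and $D(\bar g)\le R$. Then some point $x$ of the convex hull of the limit set is moved at most $R+1$ by each $g_i$, and at least $1/(R+1)$ by each non-trivial element of $\Gamma$. By geometric finiteness, after conjugating $\bar g$ by an element of $\Gamma$ we may assume that $x$ lies in a compact set which depends only on $\Gamma$ and $R$. By discreteness this leaves finitely many tuples. In the horospherical case the same argument applies, with a compact fundamental domain in $A$.

The set of those $\Gamma\in\DDD_n^{\fg}$ for which every $I_{k,R}(\Gamma)$ is finite is Borel, and on it the map $\Gamma\mapsto(I_{k,R}(\Gamma))_{k,R}$ is a Borel map into the space of double sequences of finite sets of reals. Conjugate groups have the same image. Conversely, if two groups have the same image, then a common element of some non-empty $I_{k,R}$ shows that they have conjugate generating tuples.
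\end{proof}

\subsection{Borel classification by free actions}\label{ssec:Free}

The next lemma is standard. We include the proof because we need conjugacy in $G_n$ itself.

\begin{Lemma}\label{lemma:Traces}
Let $\rho,\rho'\colon\Delta\to G_n$ be homomorphisms with discrete non-elementary images. If $\tr\rho=\tr\rho'$, then $\rho$ and $\rho'$ are conjugate in $G_n$.
\end{Lemma}
\begin{proof}
If a $\rho$-invariant subspace $U$ were degenerate, then $U\cap U^\perp$ would be an invariant isotropic line, giving a fixed point at infinity. So $\R^{n,1}$ is an orthogonal sum of irreducible invariant subspaces. Exactly one of them, $V$, is not positive definite. We have $\dim V\ge3$, because there is no fixed point in $\HH^n$ and no invariant geodesic. The image of $\rho$ is unbounded on $V$ and bounded on $V^\perp$. Define $V'$ in the same way for $\rho'$.

Semisimple real representations with the same traces are isomorphic. Hence $V\cong V'$ and $V^\perp\cong V'^\perp$ as representations. On the positive definite summands, polar decomposition turns an isomorphism into an equivariant isometry. The form on $V'$, pulled back to $V$, differs from the form on $V$ by an equivariant endomorphism $B$ of $V$. A loxodromic element has a simple eigenvalue greater than $1$, whose eigenline lies in $V$ and is preserved by $B$. So $B$ has a real eigenvalue, and is a scalar by irreducibility. The scalar is positive, since both forms have signature $(\dim V-1,1)$ and $\dim V\ge3$. After rescaling, we obtain an element of $O(n,1)$ which conjugates $\rho$ to $\rho'$. Either it or its negative lies in~$G_n$.
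\end{proof}

\begin{thm}[$\cong_{n,k}$ reduces to a free sum]\label{thm:FreeSum}
The relation $\cong_{n,k}$ is Borel reducible to a free sum with groups $(L_j)$ such that each $L_j$ has a subgroup of finite index which embeds in the automorphism group of an irreducible complex affine variety of dimension at most $k(n+1)^2$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:D}, the elementary groups are handled by one summand, the trivial group acting on $\R$. So let $\Gamma\in\DDD_{n,k}$ be non-elementary, and choose a generating tuple $\bar g$ in a Borel way. Let $\qq$ be the ideal of all polynomials with rational coefficients, in $k(n+1)^2$ variables, which vanish at the matrix entries of $\bar g$. By the Hilbert basis theorem there are only countably many such ideals, and each one occurs on a Borel set of groups.

Since $g^{-1}=Jg^{\mathsf T}J$ for $g\in G_n$, the entries of any word in $\bar g$ are fixed polynomials in the entries of $\bar g$. Hence $\qq$ determines which words in $\bar g$ are trivial, and which polynomial relations over $\Q$ hold among the traces of words. Choose one representative $\Delta$ for each of the countably many isomorphism types of groups that occur. For each $\qq$, choose an isomorphism from the appropriate $\Delta$ to the marked group determined by $\qq$. This attaches to $\Gamma$, in a Borel way, a group $\Delta$, an isomorphism $\rho\colon\Delta\to\Gamma$, and the function $\chi=\tr\rho\in\R^\Delta$.

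For any $\chi\in\R^\Delta$, let $\pp(\chi)$ be the kernel of the homomorphism $\Q[t_\gamma:\gamma\in\Delta]\to\R$ with $t_\gamma\mapsto\chi(\gamma)$. For the functions attached to our groups, $\pp(\chi)$ depends only on $\qq$. The countable group $\Aut(\Delta)$ acts compatibly on $\R^\Delta$ and on the polynomial ring. Among the ideals that occur, select one from each $\Aut(\Delta)$-orbit that they meet. After composing $\rho$ with an automorphism which depends only on $\qq$, we may assume that $\pp(\chi)$ is always a selected ideal.

Let $\pp$ be a selected ideal for $\Delta$, and put
\[
A_\pp=\Q[t_\gamma:\gamma\in\Delta]/\pp,\qquad X_\pp=\{\chi\in\R^\Delta:\pp(\chi)=\pp\}.
\]
The set $X_\pp$ is Borel, and it can be identified with the set of injective homomorphisms $A_\pp\to\R$. Let $L_\pp$ be the image in $\Aut(A_\pp)$ of the stabilizer of $\pp$ in $\Aut(\Delta)$. It acts on $X_\pp$ by precomposition, and the action is free because the elements of $X_\pp$ are injective.

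By Lemma~\ref{lemma:Traces}, two of our groups are conjugate if and only if they have the same $\Delta$ and their functions lie in the same $\Aut(\Delta)$-orbit. By the selection of the ideals, this holds if and only if their functions lie in the same $X_\pp$ and in the same $L_\pp$-orbit. So $\Gamma\mapsto\chi$ is a Borel reduction to the free sum with groups $(L_\pp)$.

It remains to find the varieties. The ring $A_\pp$ is isomorphic to the $\Q$-algebra generated by the traces of the words in $k$ real matrices and their inverses. It is therefore a domain of transcendence degree at most $k(n+1)^2$, and it is finitely generated by Procesi's theorem \cite{Pr76}. The group $L_\pp$ acts on $A_\pp\otimes_\Q\C$ and permutes its finitely many minimal primes. Let $\mathfrak r$ be one of them. Its elements are zero divisors, whereas the non-zero elements of $A_\pp$ are not, because $A_\pp\otimes_\Q\C$ is a free $A_\pp$-module. So $A_\pp$ embeds in $(A_\pp\otimes_\Q\C)/\mathfrak r$. This is the coordinate ring of an irreducible affine variety of dimension at most $k(n+1)^2$, on which the stabilizer of $\mathfrak r$ in $L_\pp$ acts faithfully.
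\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Partition $\DDD_n^{\fg}$ into invariant Borel sets according to the minimal number of generators, and apply Theorem~\ref{thm:FreeSum} to each piece. This reduces $\cong_n^{\fg}$ to a free sum, so it is essentially free. Clearly ${\cong_n^{\fg}}\le_B{\cong_n}$. The converse fails by Fact~\ref{fact:Thomas}, since $E_\infty\le_B{\cong_n}$.
\end{proof}

\begin{Lemma}\label{lemma:Monotone}
If $n\le n'$ and $k\le k'$, then ${\cong_{n,k}}\le_B{\cong_{n',k'}}$.
\end{Lemma}
\begin{proof}
Send a non-elementary group $\Gamma$ to $\{\gamma\oplus I:\gamma\in\Gamma\}\le G_{n'}$. If two images are conjugate, then some isomorphism between the original groups preserves traces, so they are conjugate by Lemma~\ref{lemma:Traces}. The converse is clear. By Theorem~\ref{thm:D}, elementary groups have a Borel complete invariant $\ell$ with values in $(0,\infty)$. Send such a group to the cyclic group generated by the translation of length $\ell$ along a fixed geodesic.
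\end{proof}

\subsection{Lower bounds from superrigidity}\label{ssec:Lower}

\begin{Prop}\label{prop:Rigid}
Let $(\Delta_\xi)_{\xi\in\R^d}$ be a twisted family in dimension $n$, and let $\mathfrak A\subset\DDD_n$ be a Borel set containing it. Suppose that conjugacy on $\mathfrak A$ is Borel reducible to a free sum with groups $(L_j)$. Then some $L_j$ contains a copy of a subgroup of finite index in $\SL_d(\Z)$.
\end{Prop}
\begin{proof}
Let $f$ be the composition of $\xi\mapsto\Delta_\xi$ with the reduction, and let $T$ be as in Theorem~\ref{thm:Families}(i). Then $f$ maps each $T$-orbit into a single class. By Theorem~\ref{thm:Families}(ii), the preimage of each class is countable, and hence null. Note that $d=3h\ge6$, so Fact~\ref{fact:PV} applies to $T$ and to its subgroups of finite index.

By ergodicity, $f$ maps an invariant conull Borel set into a single summand, on which a group $L=L_j$ acts freely. On this set the equation
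\[
f(s\xi)=\omega(s,\xi)f(\xi)
\]
defines a Borel cocycle $\omega$ with values in $L$. By Fact~\ref{fact:PV}, there are a measurable map $b\colon\R^d\to L$ and a homomorphism $\delta\colon T\to L$ such that $f'(\xi)=b(\xi)f(\xi)$ satisfies $f'(s\xi)=\delta(s)f'(\xi)$ for all $s\in T$ and almost all $\xi$.

If $\ker\delta$ had finite index in $T$, it would act ergodically, and $f'$ would be almost everywhere constant. Then $f$ would map a conull set into one class, which is impossible. By the normal subgroup theorem of Margulis \cite[Theorem 8.1.2]{Zi84}, $\ker\delta$ is therefore finite. So $\delta$ is injective on a torsion-free subgroup of finite index in~$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Gamma$ be the group given by Proposition~\ref{prop:Linear} for $h=2$. Let $k_0$ be its rank, and put $n_0=\max\{m+2,6\}$. For $n\ge n_0$, consider the twisted family in dimension $n$ with $\Delta=\Gamma$. It consists of free groups of rank $k_0$, and Theorem~\ref{thm:Families}(iii) describes the quotient manifolds. Suppose that conjugacy on a Borel set containing this family is essentially treeable. By Fact~\ref{fact:Treeable} and Proposition~\ref{prop:Rigid}, a free group then contains a subgroup of finite index in $\SL_6(\Z)$. This is absurd, since such a subgroup contains~$\Z^2$.
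\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $n$ and $k$, and choose $h\ge2$ with $d=3h>k(n+1)^2+1$. We claim that if $\DDD_{n',k'}$ contains a twisted family with this value of $d$, then ${\cong_{n',k'}}\not\le_B{\cong_{n,k}}$. Otherwise, Theorem~\ref{thm:FreeSum} and Proposition~\ref{prop:Rigid} give a subgroup of finite index in $\SL_d(\Z)$ which embeds in the automorphism group of an irreducible complex affine variety of dimension at most $k(n+1)^2<d-1$. This contradicts Fact~\ref{fact:CX}.

Let $\Gamma$ be given by Proposition~\ref{prop:Linear} for this $h$. For (a), take $\Delta=\Gamma$. Then $r=1$, so the twisted family exists in dimension $n\ge n_0$, and it lies in $\DDD_{n,k'}$ as soon as $k'$ is at least the rank of $\Gamma$. For (b), take $\Delta=\Gamma_0$. This free group has a subgroup of finite index and rank $k_0$, so its own rank is at most $k_0\le k$. The twisted family therefore lies in $\DDD_{n',k}$ for every $n'\ge\max\{m+2[\Gamma_0:\Gamma],6\}$. In both cases, the claim and Lemma~\ref{lemma:Monotone} give the strict inequality for all large enough $k'$ or~$n'$.
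\end{proof}

\section{Final results and remarks}\label{sec:Final}

We first put the bounds together. Let $E_0$ denote eventual equality of binary sequences, which is hyperfinite.

\begin{Cor}
For every $n\ge n_0$ there are $k_0<k_1<k_2<\cdots$ such that
\[
E_0<_B{\cong_{n,k_0}}<_B{\cong_{n,k_1}}<_B{\cong_{n,k_2}}<_B\cdots<_B{\cong_n^{\fg}}<_BE_\infty.
\]
\end{Cor}
\begin{proof}
The relation $\cong_{n,k_0}$ is Borel by Theorem~\ref{thm:FreeSum}. By Theorem~\ref{thm:A} it is not essentially hyperfinite, and in particular not smooth. So $E_0<_B{\cong_{n,k_0}}$ by the dichotomy of Harrington, Kechris and Louveau \cite{HKL90}. The numbers $k_i$ are given by Theorem~\ref{thm:B}(a). All the relations $\cong_{n,k_i}$ reduce to $\cong_n^{\fg}$, and strictly so because the chain is strictly increasing. The last inequality is Theorem~\ref{thm:C}.
\end{proof}

The proof of Theorem~\ref{thm:C} also shows that the disjoint union of all the relations $\cong_n^{\fg}$ is essentially free. So hyperbolic manifolds of all dimensions with finitely generated fundamental group, taken together, are strictly easier to classify than hyperbolic surfaces of arbitrary topological type.

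\subsubsection*{Small dimensions}

The dimension $m$ is one less than the number of labels in Lemma~\ref{lemma:Labels}. It comes from subgroup separability, and we have not estimated it. The proof of Theorem~\ref{thm:Families}(i) uses an infinite group of isometries of $\HH^m/\Delta$, and the hyperbolic structures are varied by rotating a normal bundle of rank at least $2$. Dimensions $4$ and $5$ seem to call for a different source of parameters.

\begin{Question}
What is the least $n$ for which $\cong_n^{\fg}$ is not essentially hyperfinite? Is it $4$?
\end{Question}

\subsubsection*{Zariski dense groups}

Each group in a twisted family preserves a proper totally geodesic subspace. The upper bounds make no such assumption.

\begin{Question}
Do Theorems~\ref{thm:A} and~\ref{thm:B}(a) remain true for groups which preserve no proper totally geodesic subspace?
\end{Question}

\subsubsection*{The shape of the hierarchy}

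For torsion-free abelian groups the complexity increases at every rank \cite{Th03}. Theorem~\ref{thm:B} only gives an increase along a subsequence, and its part (b) needs a bound on the number of generators.

\begin{Question}
Is ${\cong_{n,k}}<_B{\cong_{n,k+1}}$ for all large $n$ and $k$? Is ${\cong_n^{\fg}}<_B{\cong_{n+1}^{\fg}}$ for infinitely many~$n$?
\end{Question}

\begin{thebibliography}{BCM12}

\bibitem[AK00]{AK00} S. Adams and A. S. Kechris, \emph{Linear algebraic groups and countable Borel equivalence relations}, J. Amer. Math. Soc. 13 (2000), 909--943.

\bibitem[Ag04]{Ag04} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem[Ag13]{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem[arX26]{CT26} \emph{A real hyperbolic convex cocompact group with a free subgroup without Cannon--Thurston map and another free subgroup with proper conjugation}, preprint, arXiv:2612.12693.

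\bibitem[BS25]{BS25} J. Bergfalk and I. B. Smythe, \emph{Manifold classification from the descriptive viewpoint}, arXiv:2512.24996.

\bibitem[Bo93]{Bo93} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993), 245--317.

\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BCM12]{BCM12} J. F. Brock, R. D. Canary and Y. N. Minsky, \emph{The classification of Kleinian surface groups, II: The ending lamination conjecture}, Ann. of Math. 176 (2012), 1--149.

\bibitem[CG06]{CG06} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006), 385--446.

\bibitem[CX18]{CX18} S. Cantat and J. Xie, \emph{Algebraic actions of discrete groups: the $p$-adic method}, Acta Math. 220 (2018), 239--295.

\bibitem[Da08]{Da08} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

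\bibitem[GL09]{GL09} F. Grunewald and A. Lubotzky, \emph{Linear representations of the automorphism group of a free group}, Geom. Funct. Anal. 18 (2009), 1564--1608.

\bibitem[Gu07]{Gu07} C. R. Guilbault, \emph{Products of open manifolds with $\R$}, Fund. Math. 197 (2007), 197--214.

\bibitem[Ha06]{Ha06} F. Haglund, \emph{Commensurability and separability of quasiconvex subgroups}, Algebr. Geom. Topol. 6 (2006), 949--1024.

\bibitem[HKL90]{HKL90} L. A. Harrington, A. S. Kechris and A. Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990), 903--928.

\bibitem[Hj99]{Hj99} G. Hjorth, \emph{Around nonclassifiability for countable torsion free abelian groups}, in: Abelian groups and modules (Dublin, 1998), Birkh\"auser, 1999, 269--292.

\bibitem[HK00]{HK00} G. Hjorth and A. S. Kechris, \emph{The complexity of the classification of Riemann surfaces and complex manifolds}, Illinois J. Math. 44 (2000), 104--137.

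\bibitem[Hu90]{Hu90} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[IW26]{IW26} M. Iannella and V. Weinstein, \emph{Borel classification of simplicial complexes and non-compact 2- and 3-manifolds}, arXiv:2608.16400.

\bibitem[JKL02]{JKL02} S. Jackson, A. S. Kechris and A. Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. 2 (2002), 1--80.

\bibitem[Ka05]{Ka05} M. Kapovich, \emph{Representations of polygons of finite groups}, Geom. Topol. 9 (2005), 1915--1951.

\bibitem[Ka08]{Ka08} M. Kapovich, \emph{Kleinian groups in higher dimensions}, in: Geometry and dynamics of groups and spaces, Progr. Math. 265, Birkh\"auser, 2008.

\bibitem[Ke95]{Ke95} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[Mi10]{Mi10} Y. N. Minsky, \emph{The classification of Kleinian surface groups, I: Models and bounds}, Ann. of Math. 171 (2010), 1--107.

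\bibitem[Pe26]{Pe26} G. Peterzil, \emph{Classification of Fuchsian groups with torsion}, arXiv:2606.31459.

\bibitem[PV11]{PV11} S. Popa and S. Vaes, \emph{Cocycle and orbit superrigidity for lattices in $\SL(n,\R)$ acting on homogeneous spaces}, in: Geometry, rigidity, and group actions, University of Chicago Press, 2011, 419--451; arXiv:0810.3630.

\bibitem[Pr76]{Pr76} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem[Ra06]{Ra06} J. G. Ratcliffe, \emph{Foundations of hyperbolic manifolds}, second edition, Springer, 2006.

\bibitem[Th03]{Th03} S. Thomas, \emph{The classification problem for torsion-free abelian groups of finite rank}, J. Amer. Math. Soc. 16 (2003), 233--258.

\bibitem[Th09]{Th09} S. Thomas, \emph{Popa superrigidity and countable Borel equivalence relations}, Ann. Pure Appl. Logic 158 (2009), 175--189.

\bibitem[Ti76]{Ti76} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A 283 (1976), 693--695.

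\bibitem[Wi98]{Wi98} D. T. Wise, \emph{Incoherent negatively curved groups}, Proc. Amer. Math. Soc. 126 (1998), 957--964.

\bibitem[Zi84]{Zi84} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
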